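# A short proof of the martingale gap theorem of Khorasgani, Maji and Mukherjee

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khorasgani, Maji and Mukherjee determined exactly how large an expected jump can be guaranteed by stopping an $n$-step martingale that ends in $\{0,1\}$. We give a short, self-contained proof. The lower bound is one telescoping sum, and the extremal martingale is its equality case. Their two explicit estimates then follow, with the same constants, from one use of Cauchy–Schwarz each. As by-products we obtain a reverse inequality and the sharp asymptotics of the optimal value.

## 1. The theorem

A *coin martingale of length $n$ from $x$* is a $[0,1]$-valued martingale $(X_i,\mathcal F_i)_{i=0}^n$ with $X_0=x$ and $X_n\in\{0,1\}$. The filtration is arbitrary. Write $\Delta_i=X_i-X_{i-1}$. Stopping times take values in $\{1,\dots,n\}$.

Call $f:[0,1]\to\mathbb R$ an *arch* if it is continuous, concave, zero at $0$ and $1$, and positive in between. For $0<x<1$, the two upward rays from $(x,0)$ of slopes $-1$ and $1$ meet the graph of $f$ at heights $u=u(x)$ and $v=v(x)$, where

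$$f(x-u)=u,\qquad f(x+v)=v.$$

The chord joining these two points passes over $x$ at height

$$Tf(x)=\frac{2uv}{u+v}.$$

Set $Tf(0)=Tf(1)=0$. This is the geometric transformation of [KMM]. Define

$$C_1(x)=2x(1-x),\qquad C_{k+1}=TC_k .$$

Lemma 2 below shows that these definitions make sense.

**Theorem 1** ([KMM], Theorem 1 and the lemma following it). *Let $n\ge1$ and $x\in[0,1]$.*

*(a) Every coin martingale of length $n$ from $x$ has a stopping time $\tau$ with $\mathbb E|\Delta_\tau|\ge C_n(x)$.*

*(b) Some coin martingale of length $n$ from $x$, defined on $\{0,1\}^n$ with the coordinate filtration, has $\mathbb E|\Delta_\tau|=C_n(x)$ for every stopping time $\tau$.*

*(c) We have*

$$\frac{2x(1-x)}{\sqrt{2n-1}}\le C_n(x)\le\sqrt{\frac{x(1-x)}{n}}.$$

### Previous work

For $x=1/2$, Cleve and Impagliazzo [CI] showed that a jump of order $1/\sqrt n$ occurs with constant probability. Beimel, Haitner, Makriyannis and Omri [BHMO] gave a simpler sum-of-squares proof of this, valid for a wider class of processes. These arguments give the order of magnitude but not the exact value.

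Later inductive and potential-function arguments [KMW, MW] give bounds of this order in related cryptographic models. To my knowledge, the simplest previous proof of the exact result, Theorem 1, is the original one in [KMM, Section 3 and Appendix A].

### What is new

The curves $C_n$, their chords, the stopping thresholds and the extremal martingale are all due to [KMM]. The contribution here is a shorter proof that they work.

| Step | Proof in [KMM] | Proof here |
|---|---|---|
| Concavity of $C_n$ | A moving-chord argument whose last step is read from a figure | A minimum of concave functions |
| Parts (a) and (b) | Induction over trees, using optimal stopping values of subtrees and convex hulls | One pathwise inequality and its equality case |
| Upper bound in (c) | Monotonicity of $T$, then a computation of $T$ on ellipses or a comparison with a second transformation | One line from (b) |
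| Lower bound in (c) | Monotonicity of $T$, a computation of $T$ on parabolas, and two lemmas on a nonlinear recurrence | One identity and Cauchy–Schwarz |

The last argument also proves the explicit gap bound $2x(1-x)/\sqrt{2n-1}$ without using $T$ at all. Deducing martingale inequalities from pathwise ones is a known method; see [ABPST].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 gives two further results, which that proof does not use.

If $x\in\{0,1\}$, the martingale is constant and Theorem 1 is trivial. So we assume $0<x<1$.

## 2. Proof of (a) and (b)

**Lemma 2.** *If $f$ is an arch, then $u(x)\in(0,x)$ and $v(x)\in(0,1-x)$ exist, are unique, and are concave in $x$. Moreover, $Tf$ is an arch.*

*Proof.* The continuous concave function $t\mapsto f(x-t)-t$ is positive at $t=0$ and negative at $t=x$. So it has a unique zero $u(x)\in(0,x)$, and for $t\in[0,x]$,

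$$t\le u(x)\iff t\le f(x-t).$$

The right side defines a convex set of pairs $(x,t)$, so $u$ is concave. The same argument applies to $v$. Hence

$$Tf=\frac{2uv}{u+v}=2\min_{0\le p\le1}\big(p^2u+(1-p)^2v\big)$$

is a minimum of concave functions, and so is concave on $(0,1)$. Finally, $0<Tf(x)<2\min(x,1-x)$, which gives positivity inside and continuity at the endpoints. ∎

**One step.** For $k\ge2$, let $u_k,v_k$ be the functions $u,v$ of the arch $C_{k-1}$. Put $u_1(x)=x$ and $v_1(x)=1-x$. Then $C_k=2u_kv_k/(u_k+v_k)$ for every $k\ge1$. Define a *window* and a *slope* by

$$W_k(x)=\big(x-u_k(x),\;x+v_k(x)\big)\subseteq(0,1),\qquad s_k=\frac{v_k-u_k}{v_k+u_k}.$$

The line $y\mapsto C_k(x)+s_k(x)(y-x)$ takes the values $u_k(x)$ and $v_k(x)$ at the left and right ends of the window. It is therefore a chord of the convex function $|y-x|$. For $k\ge2$ it is also a chord of the concave function $C_{k-1}(y)$. Hence

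$$|y-x|-C_k(x)\ \ge\ s_k(x)(y-x)\qquad\text{if }y\notin W_k(x),\tag{1}$$

$$C_{k-1}(y)-C_k(x)\ \ge\ s_k(x)(y-x)\qquad\text{if }y\in W_k(x),\ k\ge2.\tag{2}$$

At the two ends of the window, both hold with equality.

**Proof of (a).** Stop at the first step that leaves its window:

$$\tau=\min\{i\ge1: X_i\notin W_{n-i+1}(X_{i-1})\}.$$

Before time $\tau$ the path stays in $(0,1)$, so the windows are defined. Also $\tau\le n$, because $W_1=(0,1)$ and $X_n\in\{0,1\}$.

Take $(k,x,y)=(n-i+1,X_{i-1},X_i)$, and add up (2) for $i<\tau$ and (1) for $i=\tau$. The left sides telescope, so on every path

$$|\Delta_\tau|-C_n(X_0)\ \ge\ \sum_{i=1}^{\tau}s_{n-i+1}(X_{i-1})\,\Delta_i.\tag{3}$$

The coefficient $\mathbf 1_{\{\tau\ge i\}}s_{n-i+1}(X_{i-1})$ of $\Delta_i$ is bounded and $\mathcal F_{i-1}$-measurable. So the right side has mean zero, which proves (a). ∎

**Proof of (b).** Let the $i$-th bit send $X_{i-1}$ to the left or right end of its window $W_{n-i+1}(X_{i-1})$. If these moves are $-u$ and $+v$, give them conditional probabilities $v/(u+v)$ and $u/(u+v)$.

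This defines a martingale that stays in $(0,1)$ through time $n-1$ and ends in $\{0,1\}$. Every step lands on an end of its window, so (1) and (2) are equalities throughout. Thus (3) is an equality for *every* stopping time $\tau$. Taking expectations proves (b). ∎

## 3. Proof of (c)

**Upper bound.** For the martingale in (b), orthogonality of increments and the constant stopping times give

$$x(1-x)=\operatorname{Var}X_n=\sum_{i=1}^n\mathbb E\Delta_i^2\ \ge\ \sum_{i=1}^n\big(\mathbb E|\Delta_i|\big)^2=n\,C_n(x)^2.$$

**Lower bound.** We use the following one-step inequality.

**Lemma 3.** *Let $Y$ be a $[0,1]$-valued random variable with mean $x$, and let $r\ge0$. If a bounded random variable $H$ satisfies $|Y-x|\le H$ and $C_1(Y)\le rH$, then*

$$C_1(x)\le\sqrt{r^2+2}\;\mathbb EH.$$

*Proof.* Put $c=C_1(x)$ and $m=\mathbb EH$. Let $Z$ be the sum of $(1-x)Y$ and $x(1-Y)$, whose difference is $Y-x$. Then $\mathbb EZ=c$ and

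$$Z^2=(Y-x)^2+c\,C_1(Y)\le H(H+rc).$$

By Cauchy–Schwarz,

$$c^2\le\Big(\mathbb E\sqrt{H(H+rc)}\Big)^2\le m(m+rc)\le m^2+\tfrac12\big(r^2m^2+c^2\big).$$

That is, $c^2\le(r^2+2)m^2$. ∎

The lower bound in (c) says $C_1\le\sqrt{2n-1}\,C_n$. This is trivial for $n=1$. Assume it for $n$, and let $Y=X_1$ in the martingale (b) of length $n+1$ from $x$. The variable $H=|Y-x|=C_n(Y)$ has mean $C_{n+1}(x)$. Lemma 3 with $r=\sqrt{2n-1}$ gives $C_1(x)\le\sqrt{2n+1}\,C_{n+1}(x)$.

This completes the proof of Theorem 1. ∎

**Remark (the explicit gap bound needs only Lemma 3).** For any coin martingale, define the usual optimal stopping values

$$V_{n-1}=\mathbb E\big[|\Delta_n|\,\big|\,\mathcal F_{n-1}\big]=C_1(X_{n-1}),\qquad V_{i-1}=\mathbb E\big[\max(|\Delta_i|,V_i)\,\big|\,\mathcal F_{i-1}\big]\quad(1\le i<n).$$

Applying Lemma 3 conditionally with $H=\max(|\Delta_i|,V_i)$ gives $C_1(X_{n-k})\le\sqrt{2k-1}\,V_{n-k}$, by induction on $k$. Stop at the first $i\in\{1,\dots,n-1\}$ with $|\Delta_i|\ge V_i$, or at $n$ if there is none. Then

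$$\mathbb E|\Delta_\tau|=\mathbb EV_0\ge\frac{2x(1-x)}{\sqrt{2n-1}}.$$

## 4. Two by-products

### A reverse inequality

**Proposition 4.** *Every coin martingale of length $n$ from $x$ also has a stopping time $\sigma$ with $\mathbb E|\Delta_\sigma|\le C_n(x)$. Consequently, if all its stopping times have the same expected gap, that gap is $C_n(x)$.*

*Proof.* By the same chord property, (1) is reversed on the closed window $\overline W_k(x)$, and (2) is reversed on the rest of $[0,1]$. At the absorbing states $x\in\{0,1\}$, put $\overline W_k(x)=\{x\}$ and $s_k(x)=0$. There the reversed (1) reads $0\le0$.

Let $\sigma$ be the first $i\ge1$ with $X_i\in\overline W_{n-i+1}(X_{i-1})$. Then $\sigma\le n$ almost surely, and the same telescoping sum gives (3) for $\sigma$ with the inequality reversed. Take expectations. The second claim follows by combining this with Theorem 1(a). ∎

### Sharp asymptotics

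Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Put $I=\varphi\circ\Phi^{-1}$, with $I(0)=I(1)=0$. The function $I$ is continuous and symmetric about $1/2$. On $(0,1)$ it satisfies $I'=-\Phi^{-1}$, and hence $II''=-1$.

**Theorem 5.** *As $n\to\infty$, $\sqrt n\,C_n\to I$ uniformly on $[0,1]$. In particular, $C_n(1/2)\sim1/\sqrt{2\pi n}$.*

Mertens and Zamir [MZ] proved that the largest value of $\mathbb E\sum_{i\le n}|\Delta_i|$ over $[0,1]$-valued martingales from $x$ is asymptotic to $\sqrt n\,I(x)$. Together with (b), this already gives $\limsup\sqrt n\,C_n(x)\le I(x)$. To my knowledge, the matching lower bound is new. We prove both directly.

*Proof.* Let $g\in C^2[0,1]$ be nonnegative and concave, with $\alpha\le-gg''\le\beta$. Put $R_k=g/C_k$ on $(0,1)$.

Fix $x\in(0,1)$, and let $a=x-u$ and $b=x+v$ be the ends of $W_{k+1}(x)$. By (c), both $u=C_k(a)$ and $v=C_k(b)$ are at most $1/(2\sqrt k)$. The error formula for linear interpolation gives

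$$g(x)=\frac{v\,g(a)+u\,g(b)}{u+v}+\kappa uv,\qquad\kappa=-\tfrac12g''(\xi)\ge0,$$

for some $\xi\in(a,b)$. Dividing by $C_{k+1}(x)=2uv/(u+v)$, we obtain

$$R_{k+1}(x)=\frac12\sum_{y\in\{a,b\}}\big(R_k(y)+\kappa C_k(y)\big).$$

The two summands are nonnegative, so $R_{k+1}(x)^2$ lies between their squares. These squares are

$$R_k(y)^2-g(y)g''(\xi)+\kappa^2C_k(y)^2,\qquad y\in\{a,b\}.$$

Here $|\xi-y|\le k^{-1/2}$, the function $g''$ is uniformly continuous, and the last term is $O(1/k)$. So there are numbers $\varepsilon_k\to0$, depending only on $g$, such that

$$\inf R_k^2+\alpha-\varepsilon_k\ \le\ R_{k+1}(x)^2\ \le\ \sup R_k^2+\beta+\varepsilon_k.$$

Iterating gives $\inf R_n^2\ge(\alpha-o(1))n$. If $g(0)=g(1)=0$, then $R_1$ is bounded, and we also get $\sup R_n^2\le(\beta+o(1))n$.

Now fix $0<\delta<1/2$ and let $g_\delta(x)=I(\delta+(1-2\delta)x)$, so that $-g_\delta g_\delta''=(1-2\delta)^2$. Apply the first bound to $g_\delta$, with $\alpha=(1-2\delta)^2$. Apply the second to $g_\delta-I(\delta)$, which is concave and vanishes at both endpoints, with $\beta=1$. This gives, uniformly in $x$,

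$$(1-o(1))\big(g_\delta(x)-I(\delta)\big)\ \le\ \sqrt n\,C_n(x)\ \le\ (1+o(1))\,\frac{g_\delta(x)}{1-2\delta}.$$

As $\delta\to0$, both $g_\delta-I(\delta)$ and $g_\delta/(1-2\delta)$ converge uniformly to $I$. ∎
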